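\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pos}{\mathcal{P}_d}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\diff}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short derivation of matrix Whittaker processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Whittaker functions of matrix arguments; inverse Wishart polymer; singular initial state; arithmetic-geometric mean inequality}

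\begin{abstract}
Arista, Bisi and O'Connell constructed a Markov process on triangular arrays of positive definite matrices. They proved that, for suitable initial laws, its bottom row is Markov, and that the fixed-time law of this row converges in total variation to a matrix Whittaker measure as the initial state becomes singular. We give a short, self-contained proof of both theorems. One use of the arithmetic-geometric mean inequality and a reflection symmetry replace their analysis of the energy function, and no Hessian or asymptotic formula is needed. The integral identity that normalises the Whittaker measure, previously an input, comes out as a consequence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The log-gamma polymer~\cite{Sep12} is one of the basic solvable models of random growth. Its partition functions are distributed as marginals of Whittaker measures, a fact established in~\cite{COSZ14,OSZ14} by means of the geometric Robinson--Schensted--Knuth correspondence. Part of this structure survives when positive numbers are replaced by positive definite matrices. Whittaker functions of matrix arguments appeared in~\cite{OCo21}, a polymer with inverse Wishart weights in~\cite{ABO23}, and stationary versions of that polymer in~\cite{BO25}.

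Arista, Bisi and O'Connell~\cite{ABO23} realise their polymer as one edge of a Markov process $X$ on triangular arrays of $d\times d$ matrices, and prove two main theorems. The first~\cite[Theorem~3.10]{ABO23} gives initial laws under which the bottom row of $X$ is itself Markov. The second~\cite[Theorem~4.8]{ABO23} identifies the law of this row, in the limit of a singular initial state, as a matrix Whittaker measure. We prove both with unchanged hypotheses and conclusions, as Theorems~\ref{thm:markov} and~\ref{thm:limit}, and deduce the law of the polymer in Corollary~\ref{cor:edges}.

Most of the work in~\cite{ABO23} goes into the second theorem, of which we know no other proof for $d>1$. There, an energy function $\Phi$ is minimised using the Golden--Thompson inequality, majorisation and Schur convexity. Its critical point equations are analysed, and its Hessian is shown to be positive definite. Laplace's formula then gives the asymptotics of Whittaker functions. A separate induction proves a Whittaker integral identity, which shows that the limit has mass one. We replace these steps with three observations.
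\begin{enumerate}
\item[(i)] Compare two minimisers of $\Phi$ with the array of scalar matrices built from their determinants. The arithmetic-geometric mean inequality forces the two to coincide. The minimiser is therefore fixed by a reflection symmetry of $\Phi$, and this tells us all we need to know about it.
\item[(ii)] The density of the bottom row involves only a ratio of two integrals against $\e^{-k\Phi}$. It is enough that both concentrate at the minimiser as $k\to\infty$, and this follows from compactness.
\item[(iii)] Dropping some factors from the formula for this density gives an upper bound that can be integrated by scaling. Hence no mass is lost in the limit, and the integral identity follows instead of being assumed.
\end{enumerate}

The remaining ideas come from earlier work. The singular limit goes back to the scalar setting of~\cite{OCo12,COSZ14}, and a soft concentration argument in the spirit of~(ii) is used for Whittaker diffusions in~\cite[\S~7]{Chh15}. The reflection in~(i) underlies a symmetry of Whittaker functions noted in~\cite[\S~7.1]{OCo21}. From~\cite{ABO23} we keep the splitting of a trajectory into two triangles, the rescaling, the use of Scheff\'e's lemma and the passage to the edges. Our proof of the first theorem is a condensed form of theirs and rests on the same one-matrix integral. We read that integral as the Matsumoto--Yor property~\cite{MY01,LW00}, which saves writing out the transition kernel of $X$. No result of these papers is assumed. We do not recover the sharp asymptotic formula~\cite[Theorem~4.6]{ABO23}, which the argument no longer requires.

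\subsubsection*{Organisation of the article}
The Whittaker functions are set up in \S~\ref{sec:whittaker}. The two theorems are proved in \S~\ref{sec:markov} and \S~\ref{sec:laws}. The minimisation in~(i), which depends only on \S~\ref{sec:whittaker}, is carried out in \S~\ref{sec:min}.

\subsection{Notation and preliminary notions}
The facts below are standard; see e.g.~\cite{Ter16}.

\subsubsection*{Positive definite matrices}
We write $\pos$ for the cone of real symmetric positive definite $d\times d$ matrices, $I$ for the identity and $|a|$ for the determinant. For a tuple $u$ of matrices, $|u|:=\prod_j|u_j|$, with $|\varnothing|=1$. We set $T_b(a):=b^{1/2}ab^{1/2}$, and $a\leq b$ means that $b-a$ is positive semidefinite. Let $a,b\in\pos$. Then $b-a\in\pos$ exactly when $a^{-1}-b^{-1}\in\pos$. The matrix $ab^{-1}$ is similar to $b^{-1/2}ab^{-1/2}$, so it is diagonalisable with positive eigenvalues, and
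\begin{equation}\label{eq:order}
a\leq \tr[ab^{-1}]\,b .
\end{equation}

\subsubsection*{Measures}
Let $\kappa:=(d+1)/2$ and $\mu(\diff a):=|a|^{-\kappa}\prod_{i\leq j}\diff a_{ij}$. This measure on $\pos$ is invariant under inversion and under every $T_b$, $b\in\pos$. For tuples and arrays, $\mu$ denotes the product measure over the entries that are not held fixed (a unit mass if there are none). Densities refer to $\mu$ unless stated otherwise. Integrals are only interchanged for nonnegative integrands.

\subsubsection*{Wishart distributions}
For $\theta>(d-1)/2$, the constant $\Gamma_d(\theta):=\int_{\pos}|a|^\theta\e^{-\tr[a]}\mu(\diff a)$ is finite. A random matrix $V$ is \emph{inverse Wishart} with parameter $\theta$ if its density is $\Gamma_d(\theta)^{-1}|a|^{-\theta}\e^{-\tr[a^{-1}]}$. For $p\in\pos$, the invariance of $\mu$ shows that $T_p(V)$ has density
\begin{equation}\label{eq:invWishart}
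\Gamma_d(\theta)^{-1}|p|^\theta|a|^{-\theta}\e^{-\tr[pa^{-1}]} ,
\end{equation}
and that $T_p(V)^{-1}$ has \emph{Lebesgue} density
\begin{equation}\label{eq:Wishart}
\omega_p(a):=\Gamma_d(\theta)^{-1}|p|^\theta|a|^{\theta-\kappa}\e^{-\tr[pa]}\,\mathbf{1}_{\pos}(a).
\end{equation}

\section{Whittaker functions}\label{sec:whittaker}

In this section we recall the functions of~\cite{OCo21,ABO23}, building them from a single kernel. For $a\in\R$, $u\in\pos^i$ and $v\in\pos^{\ell}$, where $i\geq0$ and $\ell\in\{i,i+1\}$, let
\begin{equation}\label{eq:H}
H_a(u;v):=\left(\frac{|u|}{|v|}\right)^{a}
\exp\Bigg(-\sum_{j=1}^{i}\tr[u_jv_j^{-1}]-\sum_{j=1}^{\ell-1}\tr[v_{j+1}u_j^{-1}]\Bigg).
\end{equation}
If a term $\tr[bc^{-1}]$ is drawn as an arrow $b\to c$, the exponent is the chain
\[
\cdots\to u_2\to v_2\to u_1\to v_1 .
\]
In the notation of~\cite{ABO23}, $H_a(u;v)$ is $P^{\ell}_a(u;v)$ when $\ell=i$ and $K^{\ell}_a(v;u)$ when $\ell=i+1$.

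Fix $N\geq1$. Let $\tri$ be the set of arrays $x=(x^i_j)_{1\leq j\leq i\leq N}$ with entries in $\pos$. Their rows are $x^i=(x^i_1,\dots,x^i_i)$, and $x^0:=\varnothing$. For $z\in\pos^N$, let $\tri(z):=\{x\in\tri\colon x^N=z\}$. For $\lambda\in\R^N$, the weight of an array is
\[
w_\lambda(x):=\prod_{i=1}^N H_{\lambda_i}(x^{i-1};x^i)=\Delta_\lambda(x)\,\e^{-\Phi(x)},
\]
where
\begin{equation}\label{eq:energy}
\Delta_\lambda(x):=\prod_{i=1}^N\left(\frac{|x^{i-1}|}{|x^i|}\right)^{\lambda_i},\qquad
\Phi(x):=\sum_{1\leq j\leq i<N}\tr\big[x^i_j(x^{i+1}_j)^{-1}+x^{i+1}_{j+1}(x^i_j)^{-1}\big].
\end{equation}
The \emph{Whittaker function} is
\[
\psi_\lambda(z):=\int_{\tri(z)}w_\lambda(x)\,\mu(\diff x).
\]
Its extension to $\lambda\in\R^n$, $n\geq N$, depends on a further matrix $s\in\pos$:
\begin{equation}\label{eq:psiExt}
\psi^{N,n}_{\lambda;s}(z):=
\begin{cases}
\e^{-\tr[sz_N^{-1}]}\,\psi_\lambda(z) & n=N,\\[3pt]
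\int_{\pos^N}\psi^{N,n-1}_{(\lambda_1,\dots,\lambda_{n-1});s}(u)\,H_{\lambda_n}(u;z)\,\mu(\diff u) & n>N.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:compact}
For every $z\in\pos^N$, the sets $\{x\in\tri(z)\colon\Phi(x)\leq t\}$ are compact. Moreover, $0<\psi_\lambda(z)<\infty$ for all $\lambda\in\R^N$.
\end{lemma}

\begin{proof}
Choose $c$ with $c^{-1}I\leq z_j\leq cI$ for all $j$, and let $t\geq1$. If $\Phi(x)\leq t$, then~\eqref{eq:order} gives $t^{-1}x^{i+1}_{j+1}\leq x^i_j\leq t\,x^{i+1}_j$. Working upwards from the bottom row, every $x^i_j$ lies in the compact set $\{a\colon R^{-1}I\leq a\leq RI\}$, where $R=ct^N$. As $\Phi$ is continuous, the first claim follows. Matrices in this set have entries in $[-R,R]$ and determinant in $[R^{-d},R^d]$, so $\int_{\{\Phi\leq t\}}\Delta_\lambda\,\diff\mu$ grows at most polynomially in $t$. Summing over the regions $\{t-1\leq\Phi<t\}$, $t=1,2,\dots$, shows that the positive function $\Delta_\lambda\e^{-\Phi}$ is integrable.
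\end{proof}

\section{Markov dynamics}\label{sec:markov}

In this section we define the process $X$ and follow a single update, first of one matrix and then of the whole array.

\subsection{The process on triangular arrays}

Fix real numbers $(\alpha(n))_{n\geq1}$ and $\beta=(\beta^1,\dots,\beta^N)$ with $\alpha(n)+\beta^i>(d-1)/2$ for all $n$ and $i$, and put
\[
\gamma_n:=\prod_{i=1}^N\Gamma_d(\alpha(n)+\beta^i).
\]

\begin{definition}[{\cite[Definition~3.3]{ABO23}}]
For $n\geq1$ and $1\leq j\leq i\leq N$, let $V^i_j(n)$ be inverse Wishart with parameter $\alpha(n)+\beta^i$. These matrices are independent of each other and of the initial state $X(0)\in\tri$. At time $n$ the rows are updated in the order $i=1,\dots,N$ by
\begin{equation}\label{eq:update}
X^i_j(n):=\Big[X^{i-1}_{j-1}(n-1)^{-1}+T_{X^{i-1}_j(n)+X^i_j(n-1)}\big(V^i_j(n)\big)^{-1}\Big]^{-1},
\end{equation}
where the terms $(X^{i-1}_0)^{-1}$ and $X^{i-1}_i$ are read as zero. We write $\Pi_n$ for the time-$n$ transition kernel of the Markov process $X$.
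\end{definition}

\subsection{The intertwining relation}

The next lemma is a part of the matrix Matsumoto--Yor property~\cite{LW00}.

\begin{lemma}\label{lem:local}
Let $p,q\in\pos$ and let $V$ be inverse Wishart with parameter $\theta$. The random map $y\mapsto u=[y^{-1}+T_p(V)^{-1}]^{-1}$ sends the measure
\[
|q|^\theta|y|^{\theta}\e^{-\tr[py^{-1}+qy]}\mu(\diff y)
\qquad\text{to}\qquad
|p|^\theta|u|^{-\theta}\e^{-\tr[pu^{-1}+qu]}\mu(\diff u).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:Wishart} and the invariance of $\mu$ under inversion, the density of $u$ given $y$ is $|u|^{-\kappa}\omega_p(u^{-1}-y^{-1})$. Since $u^{-1}-y^{-1}=u^{-1}(y-u)y^{-1}$, we have
\[
|q|^\theta|y|^{\theta-\kappa}\e^{-\tr[py^{-1}+qy]}\cdot|u|^{-\kappa}\omega_p(u^{-1}-y^{-1})
=|p|^\theta|u|^{-\theta}\e^{-\tr[pu^{-1}+qu]}\cdot\omega_q(y-u).
\]
Integrate in $y$ against Lebesgue measure. The last factor integrates to one.
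\end{proof}

\begin{proposition}\label{prop:intertwining}
For $z\in\pos^N$, the kernel $\Pi_n$ sends the measure $w_\beta(x)\mu(\diff x)$ on $\tri(z)$ to the measure $\gamma_n^{-1}H_{\alpha(n)}(z;\tilde x^N)\,w_\beta(\tilde x)\,\mu(\diff\tilde x)$ on $\tri$.
\end{proposition}

\begin{proof}
We use induction on $N$, starting from the trivial case $N=0$ of empty arrays. Put $a=\alpha(n)$, $b=\beta^N$ and $\theta=a+b$. Let $\tilde x$ be the update of $x$, and write $y=x^{N-1}$, $\tilde y=\tilde x^{N-1}$ and $\tilde z=\tilde x^N$. A prime marks an object associated with the first $N-1$ rows. These rows evolve autonomously and $w_\beta(x)=w_{\beta'}(x')H_b(y;z)$. By the induction hypothesis, applied for each $y$, the pair $(y,\tilde x')$ has density
\begin{equation}\label{eq:induction}
(\gamma_n')^{-1}\,w_{\beta'}(\tilde x')\,H_a(y;\tilde y)\,H_b(y;z).
\end{equation}
Now fix $\tilde x'$. Set $p_j=z_j+\tilde y_j$ and $q_j=z_j^{-1}+\tilde y_j^{-1}$ for $1\leq j<N$, together with $p_N=z_N$ and $q_0=0$. By~\eqref{eq:H},
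\begin{align}
H_a(y;\tilde y)H_b(y;z)&=|z|^{-b}|\tilde y|^{-a}\prod_{j=1}^{N-1}|y_j|^{\theta}\e^{-\tr[p_{j+1}y_j^{-1}+q_jy_j]},\label{eq:before}\\
H_a(z;\tilde z)H_b(\tilde y;\tilde z)&=|z|^{a}|\tilde y|^{b}\prod_{j=1}^{N}|\tilde z_j|^{-\theta}\e^{-\tr[p_j\tilde z_j^{-1}+q_{j-1}\tilde z_j]}.\label{eq:after}
\end{align}
The rule~\eqref{eq:update} for the last row reads
\[
\tilde z_1=T_{p_1}(V^N_1(n)),\qquad
\tilde z_{j+1}=\big[y_j^{-1}+T_{p_{j+1}}(V^N_{j+1}(n))^{-1}\big]^{-1}\quad(1\leq j<N).
\]
By~\eqref{eq:invWishart} and Lemma~\ref{lem:local}, these independent updates turn the product over $j$ in~\eqref{eq:before} into the product over $j$ in~\eqref{eq:after}, multiplied by
\[
\frac{|p_1|^\theta}{\Gamma_d(\theta)}\prod_{j=1}^{N-1}\frac{|p_{j+1}|^\theta}{|q_j|^\theta}=\frac{|z|^\theta|\tilde y|^\theta}{\Gamma_d(\theta)} .
\]
Here we used $p_j=z_jq_j\tilde y_j$ for $j<N$. Thus~\eqref{eq:before} is turned into $\Gamma_d(\theta)^{-1}$ times~\eqref{eq:after}. Substituting in~\eqref{eq:induction} proves the claim, because $w_{\beta'}(\tilde x')H_b(\tilde y;\tilde z)=w_\beta(\tilde x)$ and $\gamma_n'\Gamma_d(\theta)=\gamma_n$.
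\end{proof}

Let $\Sigma(z;\cdot)$ be the probability measure $\psi_\beta(z)^{-1}w_\beta(x)\mu(\diff x)$ on $\tri(z)$, and let
\begin{equation}\label{eq:P}
\bm P_n(z;\diff\tilde z):=\frac{\psi_\beta(\tilde z)}{\gamma_n\,\psi_\beta(z)}\,H_{\alpha(n)}(z;\tilde z)\,\mu(\diff\tilde z),\qquad z,\tilde z\in\pos^N .
\end{equation}
After division by $\psi_\beta(z)$, Proposition~\ref{prop:intertwining} says that $\Sigma\Pi_n=\bm P_n\Sigma$. Comparing total masses shows that $\bm P_n$ is a Markov kernel.

\begin{theorem}\label{thm:markov}
Let $z\in\pos^N$ and let $X(0)$ have law $\Sigma(z;\cdot)$. Then the bottom row $X^N$ is a Markov process in its own filtration $(\mathcal G_n)_{n\geq0}$, started at $z$, with time-$n$ transition kernel $\bm P_n$. For all $n\geq0$ and all bounded measurable $f\colon\tri\to\R$,
\begin{equation}\label{eq:conditional}
\E[f(X(n))\mid\mathcal G_n]=\Sigma f(X^N(n))\qquad\text{a.s.}
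\end{equation}
\end{theorem}

\begin{proof}
We argue as in~\cite{RP81}. Identity~\eqref{eq:conditional} holds at time $0$; suppose it holds at time $n-1$. Given $\mathcal G_{n-1}$, the law of $X(n)$ is then $\Sigma\Pi_n=\bm P_n\Sigma$, evaluated at $X^N(n-1)$. Since $\Sigma(\tilde z;\cdot)$ is carried by $\tri(\tilde z)$, every bounded measurable $g$ satisfies
\[
\E\big[g(X^N(n))f(X(n))\mid\mathcal G_{n-1}\big]=\bm P_n(g\cdot\Sigma f)(X^N(n-1)).
\]
The case $f=1$ is the Markov property at time $n$. It identifies the right-hand side, for general $f$, with $\E[g(X^N(n))\,\Sigma f(X^N(n))\mid\mathcal G_{n-1}]$. This gives~\eqref{eq:conditional} at time $n$.
\end{proof}

\section{Fixed-time laws and matrix Whittaker measures}\label{sec:laws}

In this section we start the bottom row from
\[
r(k):=\big(k^{2j-N-1}I\big)_{1\leq j\leq N}
\]
and let $k\to\infty$. We first describe the initial array, then the bottom row at later times, and finally the two other edges.

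\subsection{Concentration of the initial array}

Let $\bI:=(I,\dots,I)\in\pos^N$. The map $D_kx:=(k^{2j-i-1}x^i_j)_{1\leq j\leq i\leq N}$ is a $\mu$-preserving bijection from $\tri(\bI)$ to $\tri(r(k))$. It multiplies each term of $\Phi$ by $k$. It also preserves each $|x^i|$, since the exponents along a row sum to zero. Hence $w_\lambda(D_kx)=\Delta_\lambda(x)\e^{-k\Phi(x)}$. For $\lambda\in\R^N$, define a finite measure on $\tri(\bI)$ by
\[
\nu_{k,\lambda}(\diff x):=\frac{\Delta_\lambda(x)\,\e^{-k\Phi(x)}}{\psi_\beta(r(k))}\,\mu(\diff x).
\]
The denominator is the same for all $\lambda$. For $\lambda=\beta$ we get a probability measure, whose image under $D_k$ is $\Sigma(r(k);\cdot)$.

By Proposition~\ref{prop:min} below, $\Phi$ has a unique minimiser $m$ on $\tri(\bI)$, and
\begin{equation}\label{eq:m}
m^1_1=I,\qquad \Delta_\lambda(m)=1\quad\text{for all }\lambda\in\R^N .
\end{equation}

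\begin{lemma}\label{lem:concentration}
For every $\lambda\in\R^N$ and every bounded continuous $g\colon\tri(\bI)\times[0,1]\to\R$,
\[
\lim_{k\to\infty}\int g(x,1/k)\,\nu_{k,\lambda}(\diff x)=g(m,0).
\]
In particular, the total mass of $\nu_{k,\lambda}$ tends to one.
\end{lemma}

\begin{proof}
Let $O$ be an open neighbourhood of $m$. The sublevel sets of $\Phi$ are compact and $m$ is the only minimiser, so $\Phi\geq\Phi(m)+2\varepsilon$ outside $O$ for some $\varepsilon>0$. For $k\geq1$,
\[
\nu_{k,\lambda}(O^{\mathsf c})
=\frac{\int_{O^{\mathsf c}}\Delta_\lambda\e^{-k\Phi}\,\diff\mu}{\int\Delta_\beta\e^{-k\Phi}\,\diff\mu}
\leq\frac{\e^{-(k-1)(\Phi(m)+2\varepsilon)}\,\psi_\lambda(\bI)}{\e^{-k(\Phi(m)+\varepsilon)}\int_{\{\Phi<\Phi(m)+\varepsilon\}}\Delta_\beta\,\diff\mu}
\xrightarrow{k\to\infty}0 .
\]
In particular $\nu_{k,\beta}(O)\to1$. Up to $o(1)$, the integral in the statement therefore equals
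\[
\int_O g(x,1/k)\,\Delta_{\lambda-\beta}(x)\,\nu_{k,\beta}(\diff x).
\]
By continuity and~\eqref{eq:m}, this integrand is uniformly as close to $g(m,0)$ as we wish once $O$ is small and $k$ is large.
\end{proof}

\subsection{Fixed-time law of the bottom row}

\begin{definition}[{\cite[Definition~4.2]{ABO23}}]
For $n\geq N$, the \emph{matrix Whittaker measure} with parameters $(\alpha(1),\dots,\alpha(n))$ and $\beta$ is the measure on $\pos^N$ with density
\[
W_n(z):=\frac{1}{\gamma_1\cdots\gamma_n}\,\psi^{N,n}_{(\alpha(1),\dots,\alpha(n));I}(z)\,\psi_\beta(z).
\]
\end{definition}

We do not assume that this measure is finite. Let $U_{k,n}$ be the density of the probability measure $\bm P_1\cdots\bm P_n(r(k);\cdot)$. By Theorem~\ref{thm:markov}, it is the density of $X^N(n)$ when $X(0)$ has law $\Sigma(r(k);\cdot)$.

\begin{theorem}\label{thm:limit}
Let $n\geq N$. Then $W_n$ is a probability density and
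\[
\lim_{k\to\infty}\int_{\pos^N}\big|U_{k,n}(z)-W_n(z)\big|\,\mu(\diff z)=0 .
\]
That is, the law of $X^N(n)$ converges in total variation to the matrix Whittaker measure.
\end{theorem}

\begin{proof}
The kernel $\bm P_{n+1}$ sends $U_{k,n}$ to $U_{k,n+1}$ and, by~\eqref{eq:psiExt} and~\eqref{eq:P}, it sends $W_n$ to $W_{n+1}$. Markov kernels preserve mass and do not increase $L^1$ distances, so we may take $n=N$. Put
\[
\gamma:=\gamma_1\cdots\gamma_N,\qquad \lambda:=(\alpha(1),\dots,\alpha(N)),\qquad \rho:=(-\alpha(N),\dots,-\alpha(1)).
\]

\emph{A formula for the density.} The Whittaker functions in~\eqref{eq:P} telescope. With $z^0=r(k)$ and $z^N=z$, we get
\[
U_{k,N}(z)=\frac{\psi_\beta(z)}{\gamma\,\psi_\beta(r(k))}\int\prod_{i=1}^N H_{\alpha(i)}(z^{i-1};z^i)\;\mu(\diff z^1)\cdots\mu(\diff z^{N-1}).
\]
For $0\leq i\leq N$, split $z^i=(y^i,x^{N-i})$ into its first $i$ and last $N-i$ entries. This identifies the trajectory with a pair of arrays $y\in\tri(z)$ and $x\in\tri(r(k))$. Cutting the chain in~\eqref{eq:H} at the arrow $z^{i-1}_i\to z^i_i$ gives
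\[
H_a(z^{i-1};z^i)=H_a(y^{i-1};y^i)\,H_{-a}(x^{N-i};x^{N-i+1})\,\e^{-\tr[x^{N-i+1}_1(y^i_i)^{-1}]} .
\]
Take $a=\alpha(i)$ and multiply over $i$. The first two factors produce $w_\lambda(y)\,w_\rho(x)$. After replacing $x$ by $D_kx$, we obtain
\begin{equation}\label{eq:density}
U_{k,N}(z)=\frac{\psi_\beta(z)}{\gamma}\int_{\tri(z)}\mu(\diff y)\,w_\lambda(y)\int\nu_{k,\rho}(\diff x)\prod_{i=1}^N\e^{-k^{i-N}\tr[x^{N-i+1}_1(y^i_i)^{-1}]} .
\end{equation}
Note that the factor with $i=N$ is $\e^{-\tr[x^1_1z_N^{-1}]}$.

\emph{Pointwise convergence.} For fixed $y$, Lemma~\ref{lem:concentration} and $m^1_1=I$ show that the inner integral in~\eqref{eq:density} tends to $\e^{-\tr[z_N^{-1}]}$. It is bounded by the mass of $\nu_{k,\rho}$, which tends to one. Dominated convergence gives $U_{k,N}(z)\to W_N(z)$ for every $z$. By Fatou's lemma, $M:=\int W_N\,\diff\mu\leq1$.

\emph{No loss of mass.} Let $s\in\pos$. Applying $T_s$ to all entries of an array preserves $\Phi$ and $\mu$, and multiplies $\Delta_\lambda$ by $|s|^{-\sum_i\lambda_i}$. Applying it to all entries of $z$ therefore multiplies $\psi_\lambda(z)\psi_\beta(z)$ by $|s|^{-\sigma}$, where $\sigma:=\sum_{i=1}^N(\lambda_i+\beta^i)$. This change of variables gives
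\begin{equation}\label{eq:scaling}
\frac1\gamma\int_{\pos^N}\e^{-\tr[sz_N^{-1}]}\,\psi_\lambda(z)\,\psi_\beta(z)\,\mu(\diff z)=|s|^{-\sigma}M .
\end{equation}
In~\eqref{eq:density}, bound the factors with $i<N$ by one and integrate over $z$, using~\eqref{eq:scaling} with $s=x^1_1$. We find
\[
1=\int U_{k,N}\,\diff\mu\leq M\int|x^1_1|^{-\sigma}\,\nu_{k,\rho}(\diff x)=M\,\nu_{k,\rho+(\sigma,0,\dots,0)}\big(\tri(\bI)\big).
\]
By Lemma~\ref{lem:concentration}, the right-hand side tends to $M$. Hence $M=1$. Probability densities that converge pointwise to a probability density converge in $L^1$ (Scheff\'e's lemma), which completes the proof.
\end{proof}

\begin{remark}
The equality $\int W_n\,\diff\mu=1$ is the Whittaker integral identity~\cite[Theorem~4.1]{ABO23} for real parameters and $s=I$. The change of variables in~\eqref{eq:scaling} extends it to every $s\in\pos$.
\end{remark}

\subsection{Fixed-time laws of the right and left edges}

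By~\eqref{eq:update}, the right edge $Z^i:=X^i_1$ and the inverted left edge $L^i:=(X^i_i)^{-1}$ satisfy
\begin{equation}\label{eq:edges}
\begin{split}
Z^i(n)&=T_{Z^{i-1}(n)+Z^i(n-1)}\big(V^i_1(n)\big),\\
L^i(n)&=L^{i-1}(n-1)+T_{L^i(n-1)}\big(V^i_i(n)^{-1}\big),
\end{split}
\end{equation}
for $1\leq i\leq N$, with $Z^0=L^0=0$. These are the matrix log-gamma and strict-weak polymer recursions. They make sense for positive semidefinite initial states, and their solutions depend continuously on the initial state and the weights.

\begin{corollary}[{cf.~\cite[Corollary~4.10]{ABO23}}]\label{cor:edges}
Let $Z$ and $L$ solve~\eqref{eq:edges} with $Z(0)=L(0)=(I,0,\dots,0)$. For $n\geq N$, the pair $(Z^N(n),L^N(n))$ has the law of $(z_1,z_N^{-1})$, where $z$ has density $W_n$.
\end{corollary}

\begin{proof}
Take $X(0)=D_k\xi$, where $\xi$ has law $\nu_{k,\beta}$ and is independent of the weights. Then $X^i_1(0)=k^{1-i}\xi^i_1$ and $X^i_i(0)^{-1}=k^{1-i}(\xi^i_i)^{-1}$. By Lemma~\ref{lem:concentration}, $\xi\to m$ in probability. Since $m^1_1=I$, both of these initial edges tend to $(I,0,\dots,0)$. By continuity, $(X^N_1(n),X^N_N(n)^{-1})$ converges in law to $(Z^N(n),L^N(n))$. Theorem~\ref{thm:limit} identifies the limit.
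\end{proof}

\section{Minimisation of the energy function}\label{sec:min}

It remains to prove the following statement, which contains~\eqref{eq:m}.

\begin{proposition}\label{prop:min}
The function $\Phi$ has a unique minimiser $m$ on $\tri(\bI)$. It satisfies $m^1_1=I$ and $|m^i|=1$ for $1\leq i\leq N$.
\end{proposition}

\begin{proof}
A minimiser exists by Lemma~\ref{lem:compact}. Label the entries of an array by vertices $v=(i,j)$, so that $\Phi(x)=\sum_{u\to v}\tr[x_ux_v^{-1}]$, with arrows $(i,j)\to(i+1,j)$ and $(i+1,j+1)\to(i,j)$.

Let $x$ and $y$ be minimisers, and set $c_v:=(|x_v|\,|y_v|)^{1/(2d)}$. The array $cI:=(c_vI)_v$ belongs to $\tri(\bI)$. For each arrow $u\to v$, apply the arithmetic-geometric mean inequality to the $2d$ positive eigenvalues of $x_ux_v^{-1}$ and $y_uy_v^{-1}$ taken together:
\begin{equation}\label{eq:AMGM}
\tr[x_ux_v^{-1}]+\tr[y_uy_v^{-1}]\geq 2d\,\frac{c_u}{c_v}.
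\end{equation}
Summing over the arrows gives $\Phi(x)+\Phi(y)\geq2\Phi(cI)$. Since $x$ and $y$ are minimisers, equality must hold in~\eqref{eq:AMGM} for every arrow, so the $2d$ eigenvalues coincide. Both matrices are diagonalisable, and hence
\[
x_ux_v^{-1}=\frac{c_u}{c_v}\,I=y_uy_v^{-1}.
\]
The arrays $x$ and $y$ share their bottom row. Using the arrows $(i,j)\to(i+1,j)$ to move upwards, we conclude that $x=y$. Call this unique minimiser $m$.

Now consider the involution of $\tri(\bI)$ given by $(x^*)^i_j:=(x^i_{i+1-j})^{-1}$. With $\ell=i+1-j$,
\[
\tr\big[(x^*)^i_j\,((x^*)^{i+1}_j)^{-1}\big]=\tr\big[x^{i+1}_{\ell+1}(x^i_\ell)^{-1}\big].
\]
The involution thus exchanges the two kinds of terms of $\Phi$ in~\eqref{eq:energy}, so $\Phi(x^*)=\Phi(x)$. By uniqueness, $m^*=m$. In particular $m^1_1=(m^1_1)^{-1}$ and $|m^i|=|m^i|^{-1}$, and positivity gives $m^1_1=I$ and $|m^i|=1$.
\end{proof}

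\begin{thebibliography}{COSZ14}

\bibitem[ABO23]{ABO23}
J.~Arista, E.~Bisi and N.~O'Connell. Matrix Whittaker processes. \emph{Probab. Theory Related Fields} 187 (2023), 203--257. arXiv:2203.14868.

\bibitem[BO25]{BO25}
G.~Barraquand and Z.~Ouyang. Stationary inverse-Wishart polymers. arXiv:2511.14375 (2025).

\bibitem[Chh15]{Chh15}
R.~Chhaibi. Whittaker processes and Landau-Ginzburg potentials for flag manifolds. arXiv:1504.07321 (2015).

\bibitem[COSZ14]{COSZ14}
I.~Corwin, N.~O'Connell, T.~Sepp\"al\"ainen and N.~Zygouras. Tropical combinatorics and Whittaker functions. \emph{Duke Math. J.} 163 (2014), 513--563.

\bibitem[LW00]{LW00}
G.~Letac and J.~Weso{\l}owski. An independence property for the product of GIG and gamma laws. \emph{Ann. Probab.} 28 (2000), 1371--1383.

\bibitem[MY01]{MY01}
H.~Matsumoto and M.~Yor. An analogue of Pitman's $2M-X$ theorem for exponential Wiener functionals. II. The role of the generalized inverse Gaussian laws. \emph{Nagoya Math. J.} 162 (2001), 65--86.

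\bibitem[OCo12]{OCo12}
N.~O'Connell. Directed polymers and the quantum Toda lattice. \emph{Ann. Probab.} 40 (2012), 437--458.

\bibitem[OCo21]{OCo21}
N.~O'Connell. Interacting diffusions on positive definite matrices. \emph{Probab. Theory Related Fields} 180 (2021), 679--726.

\bibitem[OSZ14]{OSZ14}
N.~O'Connell, T.~Sepp\"al\"ainen and N.~Zygouras. Geometric RSK correspondence, Whittaker functions and symmetrized random polymers. \emph{Invent. Math.} 197 (2014), 361--416.

\bibitem[RP81]{RP81}
L.~C.~G.~Rogers and J.~W.~Pitman. Markov functions. \emph{Ann. Probab.} 9 (1981), 573--582.

\bibitem[Sep12]{Sep12}
T.~Sepp\"al\"ainen. Scaling for a one-dimensional directed polymer with boundary conditions. \emph{Ann. Probab.} 40 (2012), 19--73.

\bibitem[Ter16]{Ter16}
A.~Terras. \emph{Harmonic Analysis on Symmetric Spaces: Higher Rank Spaces, Positive Definite Matrix Space and Generalizations}. 2nd ed., Springer, 2016.

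\end{thebibliography}

\end{document}
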